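# The sparseness of simple geodesics on surfaces of nonpositive curvature

Claude

*Autonomous unpublished manuscript*

*Abstract.* This article extends the theorem of Birman and Series from negative to nonpositive curvature. On a closed nonpositively curved surface of genus at least 2, the simple complete geodesics cover finitely many flat cylinders together with a set of Hausdorff dimension 1. In particular they are never dense. This description holds for metrics of class $C^{3,1}$ and fails in class $C^{3,\alpha}$ for every $\alpha<1$.

## 1. Introduction

Although closed geodesics are dense on a closed hyperbolic surface, the simple ones occupy very little of it. Birman and Series [3] showed that, for every $k$, the complete geodesics with at most $k$ self-intersections cover a nowhere dense set of Hausdorff dimension 1. Buser and Parlier [6] gave explicit bounds on the gaps left by simple geodesics. Lenzhen and Souto [9] and Sapir [12] studied what remains true when the number of self-intersections may grow with length.

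Two facts drive these results: simple arcs have polynomially many combinatorial types, and two long geodesic arcs of the same type are exponentially close in the middle. The second fact holds whenever the curvature is strictly negative. Without it the conclusion can fail completely. Simple closed geodesics are dense on a flat torus, and also on its branched covers, which can have any genus and are nonpositively curved in the metric sense.

Here we settle the case in between, that of Riemannian metrics of curvature $K\le 0$. We have not found it treated in the literature. The curvature may now vanish on almost all of the surface, and a simple geodesic has no evident reason to visit the rest.

Throughout, $S$ is a closed orientable surface of genus $g\geq 2$. We write $\mathcal{BS}_k$ for the union of the complete geodesics with at most $k$ self-intersections, and $\mathcal{BS}=\mathcal{BS}_0$. A geodesic is *flat* if $K$ vanishes along it. If a primitive free homotopy class contains more than one geodesic, its geodesics sweep out an immersed *flat cylinder*.

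**Theorem 1.1.** *Let $S$ carry a $C^{3,1}$ metric with $K\le0$. For every $k$, the set $\mathcal{BS}_k$ is the union of finitely many flat cylinders and a set of Hausdorff dimension 1. In particular $\mathcal{BS}_k$ is never dense, and it is nowhere dense unless it contains a flat cylinder.*

Real analytic metrics have no flat cylinders, so for them the statement of Birman and Series holds unchanged. Flat geodesics do, however, affect the quantitative side of the problem. Let $\mathcal{BS}^\varepsilon$ be the $\varepsilon$-neighborhood of $\mathcal{BS}$.

**Theorem 1.2.** *Let $S$ be as in Theorem 1.1. There are constants $C,m$ such that for all small $\varepsilon$:*

1. *if no simple closed geodesic is flat, then* $\operatorname{area}(\mathcal{BS}^\varepsilon)\le C\varepsilon\log^m(1/\varepsilon)$;
2. *otherwise* $\operatorname{area}(\mathcal{BS}^\varepsilon)\ge \sqrt{\varepsilon}/C$.

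Thus the lower Minkowski dimension of $\mathcal{BS}$ is either 1 or at least $3/2$.

The first step towards both results is that flat geodesics with finitely many self-intersections are closed. Whether an arbitrary flat geodesic must be closed is a question of Burns [5], related to the ergodicity of the geodesic flow. Our argument rests on Ruggiero's observation [11] that ideal triangles along a flat geodesic have infinite area, which was also used by Wu [13]. This is where the regularity of the metric enters, and the threshold is exact.

**Theorem 1.3.** *For every $g\ge2$ and $0<\alpha<1$ there is a $C^{3,\alpha}$ metric on $S$ with $K\le 0$ and a compact set $Z$ of positive area with the following properties: $Z$ is a union of disjoint flat simple geodesics, and $Z$ lies in the closure of $\{K<0\}$.*

Such a set avoids the interior of every flat cylinder, so the decomposition in Theorem 1.1 fails. Moreover $Z$ contains at most two geodesics from each free homotopy class, so uncountably many of its flat geodesics are not closed.

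Finally, topology alone does not make simple geodesics sparse.

**Theorem 1.4.** *For every $g\geq 2$ there is a smooth metric on $S$ such that every point lies on a simple closed geodesic.*

We do not know whether simple geodesics can be dense for a nonpositively curved metric of class $C^2$, or for a smooth metric without conjugate points.

**Organization.** Section 2 is about flat geodesics. Theorems 1.1 and 1.2 are proved in Section 3. Sections 4 and 5 contain the constructions for Theorems 1.3 and 1.4. A compactness lemma needed in Section 4 is left to the appendix.

## 2. Flat geodesics with few self-intersections

In this section and the next, the metric is $C^{3,1}$ and $K\le 0$. Our aim here is the following.

**Theorem 2.1.** *For every $k$, the flat geodesics with at most $k$ self-intersections are closed and belong to finitely many free homotopy classes.*

### 2.1. Setup

A *self-intersection* of a geodesic is an unordered pair of times at which it passes through the same point with different tangent lines. Times are taken modulo the period if the geodesic is closed. Transverse intersections persist under perturbation. Hence a limit of geodesics with at most $k$ self-intersections has the same property, and $\mathcal{BS}_k$ is closed.

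Let $X$ be the universal cover of $S$ and $\Gamma$ the deck group. An auxiliary hyperbolic metric on $S$ identifies the ideal boundary of $X$ with the circle at infinity of $\mathbb H^2$. We use the following standard facts [2, 4].

- The distance to a geodesic of $X$ is convex along any geodesic.
- Any two ideal points are joined by a geodesic, which stays at uniformly bounded distance from the hyperbolic geodesic with the same endpoints.
- Two geodesics cross if and only if their endpoints are linked.
- Two geodesics with the same endpoints bound a flat strip of uniformly bounded width.

In particular, all geodesics that sweep out a flat cylinder have the same number of self-intersections. We call an ideal point *periodic* if it is fixed by a nontrivial element of $\Gamma$. There are countably many such points.

In Fermi coordinates along a geodesic $A\subset X$, the metric is $G^2dx^2+dy^2$, where
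$$G(x,0)=1,\qquad G_y(x,0)=0,\qquad G_{yy}=-KG.$$
Thus $G\ge1$. Along a unit speed geodesic in $\{y>0\}$ we have
$$y''=\frac{G_y}{G}\,(1-y'^2).\tag{1}$$
A geodesic which is not perpendicular to $A$ meets each perpendicular at most once, so it is a graph $y=u(x)$.

### 2.2. Approaching a flat geodesic

The first lemma is a form of Ruggiero's estimate [11].

**Lemma 2.2.** *Let $A\subset X$ be a geodesic containing a flat ray with endpoint $\xi$. Let $R\not\subset A$ be a ray with endpoint $\xi$, and put $y(t)=\operatorname{dist}(R(t),A)$. Then $y$ is positive and nonincreasing, and there is $a>0$ such that $y(t)\ge a/t$ for large $t$. If $y\to0$, then $|y'|\le Cy^2$ for large $t$.*

*Proof.* The function $y$ is convex and bounded, hence nonincreasing. If it vanished at some time, it would vanish from then on and $R$ would lie in $A$. We may therefore assume that $y>0$ and $y\to0$, in which case $y'\to0$.

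The curvature is $C^{1,1}$ and attains its maximum along the flat ray. So $|K|\le Cy^2$ on the perpendiculars to this ray. Since $(G_y/G)_y\le -K$, equation (1) gives $y''\le Cy^3$ for large $t$. Therefore
$$y'(t)^2=-2\int_t^\infty y'y''\le -2C\int_t^\infty y'y^3=\tfrac C2\,y(t)^4 .$$
Hence $1/y$ has bounded derivative, which proves the lemma. ∎

The next lemma, like the last step in the proof of Theorem 2.1, is close to arguments in [13].

**Lemma 2.3.** *A flat ray whose endpoint is fixed by $\gamma\in\Gamma\setminus\{1\}$ lies on a $\gamma$-invariant geodesic.*

*Proof.* Let $R$ be the ray and $L$ the geodesic containing it. Use Fermi coordinates along an axis of $\gamma$, oriented towards the endpoint of $R$. After inverting $\gamma$ if necessary, we have $\gamma(x,y)=(x+p,y)$ with $p>0$.

The ray $R$ is the graph of a bounded monotone function $u$, and $\gamma R$ is the graph of $u(x-p)$. The point of $\gamma R$ over $x$ is within $|u(x-p)-u(x)|$ of $L$, and this function is integrable at infinity. Arclength on $\gamma R$ differs from $x$ by a bounded amount. Lemma 2.2 therefore forces $\gamma R\subset L$, that is, $\gamma L=L$. ∎

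We also need a fact about simple rays which does not involve flatness.

**Lemma 2.4.** *Let $r$ be a simple ray in $S$. Suppose that $r'(t_n)$ converges to a tangent vector of a closed geodesic $c$, for some $t_n\to\infty$. Then the lifts of $r$ have periodic endpoints.*

*Proof.* We may assume $r\not\subset c$. If $r$ crossed $c$ at a positive time, it would cross its own arcs near $r(t_n)$. After deleting an initial segment we may thus assume that $r$ is disjoint from $c$.

Let $A$ be a lift of $c$, translated a distance $p$ by $\gamma\in\Gamma$. Choose lifts $R_n$ of $r$ such that $y_n(t)=\operatorname{dist}(R_n(t),A)$ satisfies $y_n(t_n)\to0$. If some $y_n$ is bounded, we are done. Suppose none is.

Since $y_n(0)\ge\operatorname{dist}(r(0),c)>0$, for large $n$ the function $y_n$ has an interior minimum at a time $s_n$. There $y_n(s_n)\to0$ and $y_n'(s_n)=0$. So the geodesic containing $R_n$ follows $A$ for longer and longer on both sides of $s_n$, and in particular $s_n\to\infty$.

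For large $n$, the ray $R_n$ therefore contains a graph $y=u(x)>0$ over an interval $[x_0-p,x_0+p]$, with its minimum at $x_0$. The function $u(x+p)-u(x)$ vanishes somewhere in $[x_0-p,x_0]$, so $R_n$ meets $\gamma R_n$. As $r$ is simple, they lie on the same geodesic. That geodesic is $\gamma$-invariant, so $y_n$ is bounded, a contradiction. ∎

### 2.3. Proof of Theorem 2.1

*Simple geodesics.* Let $c$ be flat and simple. Replace each lift of $c$ by the hyperbolic geodesic with the same endpoints and take the closure. This gives the lift $\tilde\lambda$ of a geodesic lamination $\lambda$. Every leaf of $\tilde\lambda$ has the same endpoints as some limit of lifts of $c$. These limits form a $\Gamma$-invariant family of flat geodesics, no two of which cross.

Suppose that $\lambda$ has a leaf which is not closed. Then some complementary region has a spike [7]. In other words, two leaves $\ell_1,\ell_2$ of $\tilde\lambda$ share an endpoint $\xi$, and no leaf ending at $\xi$ lies between them. Both have trivial stabilizer: if $\gamma\ne1$ preserved one of them, then $\gamma$ or $\gamma^{-1}$ would move the other into the spike.

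Let $L_1,L_2$ be corresponding flat geodesics of our family. Let $\sigma$ be a segment from $L_1$ to $L_2$, perpendicular to $L_1$, and let $W$ be the closed region bounded by $\sigma$ and the two rays to $\xi$. By Lemma 2.2 and $G\geq 1$, the area of $W$ is infinite. We will show that $W$ meets only finitely many of its translates. Then $W\to S$ has bounded multiplicity, which is a contradiction.

Let $E$ be the set of $\gamma\in\Gamma$ such that $\gamma L_1$ or $\gamma L_2$ meets $W$. A translate $\gamma L_i$ which meets $W$ and differs from $L_1,L_2$ is disjoint from both and crosses $\sigma$ at most once. It therefore ends at $\xi$ and lies between $L_1$ and $L_2$. In all cases $\gamma\ell_i\in\{\ell_1,\ell_2\}$, so $E$ has at most four elements.

Now suppose $\gamma W$ meets $W$. After replacing $\gamma$ by $\gamma^{-1}$ if necessary, the boundary of $\gamma W$ meets $W$. If $\gamma\notin E$, then $\gamma\sigma$ meets $W$ and has its endpoints outside $W$, so it meets $\partial W$. Either it meets some $L_i$, in which case $\gamma^{-1}\in E$, or it meets $\sigma$. This leaves finitely many $\gamma$, as claimed.

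So all leaves of $\lambda$ are closed. The lifts of $c$ then have periodic endpoints, and $c$ is closed by Lemma 2.3.

*Finitely many self-intersections.* Suppose such a flat geodesic is not closed. It contains a simple ray. Any limit geodesic of this ray is flat and simple, hence closed. Lemmas 2.4 and 2.3 now give a contradiction.

*Finiteness.* Suppose that the $c_n$ are pairwise non-homotopic flat geodesics with at most $k$ self-intersections. Along a subsequence, suitable lifts $L_n$ converge to a geodesic $A$. By the above, $A$ covers a closed geodesic. Let $\gamma$ generate its stabilizer, and let $D$ exceed the width of every flat strip.

For large $n$, the geodesic $L_n$ does not have the same endpoints as $A$. After choosing orientations, its distance to $A$ thus first reaches $D$ at a time $t_n\to+\infty$. Translating by powers of $\gamma$ and passing to a subsequence, $L_n(t_n+\cdot)$ converges to a flat geodesic $L$ with
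$$\operatorname{dist}(L(0),A)=D,\qquad \operatorname{dist}(L(t),A)\le D\quad (t\le0).$$
By Lemma 2.3, $L$ is $\gamma$-invariant. So $L$ and $A$ bound a flat strip of width $D$, which is impossible. ∎

## 3. Sparseness in nonpositive curvature

The main result of this section is the following.

**Theorem 3.1.** *The non-closed geodesics with finitely many self-intersections cover a set of Hausdorff dimension at most 1.*

### 3.1. Scheme of proof

As in [3] and [6], we cover the geodesics by thin tubes around a small number of model geodesics. A simple geodesic may wind around a flat closed geodesic for an arbitrarily long time, so the tubes cannot shrink at a uniform exponential rate. However, a given simple ray either has a periodic endpoint or meets negative curvature at a definite rate. This divides the geodesics into countably many families, each with its own exponent.

Call a geodesic arc or ray *$j$-curved* if each of its subarcs of length $j$ contains a point where $K<-1/j$. This property persists when $j$ is increased.

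**Lemma 3.2.** *A simple ray whose lifts have non-periodic endpoints is $j$-curved for some $j$.*

*Proof.* Otherwise, for every $j$, it has a subarc of length $j$ on which $K\ge-1/j$. The tangent vectors at the midpoints of these subarcs accumulate on a flat simple geodesic. This geodesic is closed by Theorem 2.1, which contradicts Lemma 2.4. ∎

### 3.2. Counting simple arcs

The following count goes back to Birman and Series [3]. An explicit version for hyperbolic surfaces is in [6, Section 3.4].

**Lemma 3.3.** *There are constants $d\ge1$ and $D\geq 1$ with the following property. For each compact $B\subset X$ there is $C$ such that, for $N\ge1$, the endpoints of all geodesic arcs which start in $B$, have length at most $N$ and project injectively to $S$ can be covered by $CN^d$ sets of diameter at most $D$.*

*Proof.* Fix a triangulation of $S$ by small convex geodesic triangles, say $F$ of them. After a small perturbation, the arc is still an embedded geodesic and avoids the vertices. Its lift crosses each edge of the lifted triangulation at most once, so there are at most $CN$ crossings in all. Arcs with fewer than two crossings end in a bounded set and can be ignored.

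Delete the pieces before the first and after the last crossing. What remains consists of disjoint segments, each cutting off a corner of a triangle. Record the number of segments at each of the $3F$ corners, and record which two segment ends are the initial and terminal points of the arc. All other segment ends are matched in order along the edges.

These data determine the sequence of edges crossed, and they take at most $CN^{3F+2}$ values. Together with the first lifted edge, for which there are finitely many choices, they determine the endpoint up to bounded distance. ∎

### 3.3. Bounding the distance to a model geodesic

**Lemma 3.4.** *For each $j$ there are $C,\mu>0$ with the following property. Let $R,L$ be geodesics of $X$, and suppose that $R|_{[j,N]}$ is $j$-curved. If $y(t)=\operatorname{dist}(R(t),L)$ is nondecreasing on $[0,N]$ and $y(N)\le D$, then $y(0)\le Ce^{-\mu N}$.*

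*Proof.* We may assume $y(0)>0$. It suffices to find $q>1$ such that $y(t_0+j+2)\ge q\,y(t_0)$ whenever $[t_0,t_0+j+2]\subset[j,N]$.

Choose $0<\rho\le1$ such that $K<-1/(2j)$ within distance $2\rho$ of any point where $K<-1/j$. Let $R(t_1)$ be such a point, with $t_1\in[t_0,t_0+j]$. For $t\in[t_1,t_1+\rho]$, the perpendicular from $L$ to $R(t)$ ends with a segment of length $\min(y,\rho)\ge\rho y/D$ on which $K<-1/(2j)$. In Fermi coordinates along $L$ this gives
$$G_y=\int_0^y(-K)\,G\ \ge\ \frac{\rho\, y}{2jD}.$$
Since $G$ is bounded for $y\le D$, equation (1) yields $y''\ge\beta y(1-y'^2)$ on $[t_1,t_1+\rho]$, where $\beta>0$ depends only on $j$ and $S$.

The derivative $y'$ is nonnegative and nondecreasing. So either $y'(t_1+\rho)\ge\frac12$, or $y'(t_1+\rho)\ge\frac34\beta\rho\, y(t_0)$. In both cases $y'\ge(q-1)\,y(t_0)$ on $[t_0+j+1,t_0+j+2]$, where
$$q=1+\min\left\{\tfrac1{2D},\tfrac34\beta\rho\right\}.$$
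Integrating over this interval proves the claim. ∎

### 3.4. Completing the proofs

*Proof of Theorem 3.1.* Fix a compact set $B\subset X$ which projects onto $S$, and list the periodic points as $\xi_1,\xi_2,\dots$. Let $\mathcal G_j$ be the set of geodesics $R$ with $R(0)\in B$ for which each of the rays $R|_{[j,\infty)}$ and $R|_{(-\infty,-j]}$ is of one of the following two kinds, and at least one is of the first kind:

- it is $j$-curved and projects injectively to $S$;
- it ends at one of $\xi_1,\dots,\xi_j$.

Fix $j$ and let $N>j$. We label an end of the second kind by its endpoint. We label an end of the first kind by a set containing $R(N)$, respectively $R(-N)$, taken from Lemma 3.3 applied to the $j$-neighborhood of $B$. At most $CN^{2d}$ pairs of labels occur. For each pair, choose one geodesic of $\mathcal G_j$ as a model.

Let $R\in\mathcal G_j$ have model $L$, and put $y(t)=\operatorname{dist}(R(t),L)$. Suppose first that both ends are of the first kind. Then $y(\pm N)\le D$, and by convexity one of $y(t)$, $y(-t)$ is nondecreasing for $t\ge0$. Suppose next that one end, say the positive one, is of the second kind. Then $y$ is bounded on $[0,\infty)$, hence nonincreasing on $\mathbb R$, and $y(-N)\le D$. In each case Lemma 3.4 gives
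$$\operatorname{dist}(R(0),L)\le Ce^{-\mu N}.\tag{2}$$

So $\{R(0):R\in\mathcal G_j\}$ is covered by $CN^{2d}e^{\mu N}$ disks of radius $e^{-\mu N}$. Letting $N\to\infty$ shows that its Hausdorff dimension is at most 1.

Now take a point on a non-closed geodesic with finitely many self-intersections. Lift the geodesic to $R$ so that the point lifts to $R(0)\in B$. By Lemma 3.2, either $R\in\mathcal G_j$ for some $j$, or both endpoints of $R$ are periodic. In the second case $R$ is the only geodesic with these endpoints, since otherwise it would be flat and would cover a closed geodesic by Lemma 2.3. The second case thus accounts for countably many geodesics. A countable union of sets of dimension at most 1 has dimension at most 1, and the theorem follows. ∎

*Proof of Theorem 1.1.* By Theorem 2.1, the closed geodesics with at most $k$ self-intersections make up finitely many flat cylinders and countably many further curves. Together with Theorem 3.1 this gives the decomposition. The remaining assertions follow because $\mathcal{BS}_k$ is closed and flat cylinders miss the open set $\{K<0\}$, which is nonempty by Gauss–Bonnet. ∎

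*Proof of Theorem 1.2.* (1) By Theorem 2.1 there are no flat simple geodesics at all. By compactness, there is then a single $j$ such that every simple geodesic is $j$-curved. Take $N=\mu^{-1}\log(1/\varepsilon)$.

The proof of (2) applies to every simple geodesic except the closed ones of length at most $N$. It places them within $C\varepsilon$ of $CN^{2d}$ geodesic arcs of bounded length. By Lemma 3.3, applied to arcs slightly shorter than a period, the exceptions lie in at most $CN^d$ homotopy classes. Each of these classes contains one geodesic. Hence
$$\operatorname{area}(\mathcal{BS}^\varepsilon)\le C\varepsilon\,(N^{2d}+N^{d+1}).$$

(2) Let $c$ be a flat simple closed geodesic of length $p$. If $c$ is not the only geodesic in its class, then $\mathcal{BS}$ has positive area. So assume that it is.

For the auxiliary hyperbolic metric, choose a simple complete geodesic which spirals onto the closed geodesic homotopic to $c$. A geodesic $R\subset X$ with the same endpoints as one of its lifts crosses none of its translates, so it projects into $\mathcal{BS}$. It shares exactly one endpoint with a lift $A$ of $c$. Its distance to $A$ tends to 0, since otherwise its translates along $A$ would accumulate on a second geodesic parallel to $A$.

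Write $R$ as a graph $y=u(x)>0$ over $A$. Lemma 2.2 gives $u(x)-u(x+p)\le Cu(x)^2$ for large $x$. Thus, on every perpendicular to $c$ on this side, successive turns of the spiral near height $y$ are at most $Cy^2$ apart. It follows that $\mathcal{BS}^\varepsilon$ contains a half collar of $c$ of width $\sqrt\varepsilon/C$. ∎

## 4. Surfaces of lower regularity

We now prove Theorem 1.3. The construction is in the spirit of Denjoy's: we open up the singular leaves of a flat surface and insert thin negatively curved necks of finite total area. Set
$$b=\frac2{1+\alpha}\in(1,2).$$

### 4.1. Necks

Choose a smooth convex function $w>0$ on $[0,\infty)$ with $w'=-1$ on $[0,1]$ and $w(t)=t^{-b}$ for $t\ge2$. Note that $w\le3$. Let $\eta$ be a smooth cutoff function equal to 0 on $[0,2]$ and to 1 on $[3,\infty)$. For large $\ell$ put
$$h(t)=w(t)\,\eta(\ell-t)+w(\ell-t)\,\eta(t),\qquad 0\le t\le\ell .$$
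The terms involving derivatives of $\eta$ are $O(\ell^{-b})$, and they occur only where the other summand is strictly convex. So $h$ is convex. With $\tau=1+\min(t,\ell-t)$ we have, uniformly in $\ell$,
$$h\asymp\tau^{-b},\qquad |h^{(i)}|\le C\tau^{-b-i}\ \ (i\le4),\qquad h''\asymp\tau^{-b-2}\ \text{ on }[2,\ell-2].\tag{3}$$

A *neck* of length $\ell$ consists of two copies of the Euclidean region $\{0\le t\le\ell,\ 0\le y\le h(t)\}$ glued along the graph of $h$. We call this graph the *core*. Let $s$ be arclength on it and $\kappa\ge0$ its curvature. In normal coordinates along the core the metric is $(1+\kappa|r|)^2ds^2+dr^2$.

To smooth the metric, take a smooth even convex function $\varphi$ with $\varphi(v)=|v|$ for $|v|\ge1$ and $\varphi''(0)>0$. Put $\rho=h/10$ and use instead
$$H^2ds^2+dr^2,\qquad H=1+\kappa\rho\,\varphi(r/\rho).$$
This changes the metric only where $\kappa>0$ and $|r|<\rho$, which is away from the boundary of the neck. Lengths do not decrease, and they increase by at most a bounded factor. The curvature is now
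$$K=-\frac{\kappa\,\varphi''(r/\rho)}{\rho H}\le0 .$$
By (3) we have $|\nabla^iK|\le C\tau^{-2+ib}$ for $i=0,1,2$. Since $b-2=-\alpha b$ and $2b-2=(1-\alpha)b$, it follows that
$$|K|\le C,\qquad|\nabla K|\le C,\qquad|\nabla K|^{\frac1\alpha-1}\,|\nabla^2K|\le C.\tag{4}$$
On the part of the core over $[2,\ell-2]$ we also have
$$K\le-\tau^{-2}/C.\tag{5}$$

### 4.2. Inserting the necks

Let $Y$ be a double cover of $\mathbb T=\mathbb R^2/\mathbb Z^2$ branched over $2g-2$ rational points. It is a flat surface of genus $g$ and area 2, with cone angles $4\pi$.

Take rational directions $\theta_n$ converging to an irrational direction $\theta$. For given $n$, call $\theta_n$ horizontal. There are $4g-4$ horizontal saddle connections, and they cut $Y$ into flat cylinders. Their lengths tend to infinity with $n$, since no two rational points of $\mathbb T$ are joined by a segment in direction $\theta$.

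Cut $Y$ along these saddle connections and insert into each a neck of the same length. Half necks which are consecutive along the boundary of a cylinder are glued along their vertical sides. In place of each cone point, eight corners of angle $\pi/4$ now meet, so the metric is Euclidean there. We obtain a smooth surface $S_n$ of genus $g$ with $K\le0$ which satisfies (4).

The area of $S_n$ is bounded because $b>1$. Collapsing the necks vertically is a 1-Lipschitz homotopy equivalence $S_n\to Y$, so the systole of $S_n$ is bounded below. By Lemma A.1, a subsequence converges in $C^3$ to a $C^{3,\alpha}$ metric on $S$ with $K\le0$.

Let $Z_n\subset S_n$ be the union of the original closed cylinders. Along a further subsequence, the $Z_n$ have a Hausdorff limit $Z$. Every neighborhood of $Z$ eventually contains $Z_n$, so $\operatorname{area}(Z)\ge2$. Each $Z_n$ is a union of disjoint flat simple geodesics, and hence so is $Z$.

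### 4.3. Negative curvature near $Z$

It remains to show that $Z$ lies in the closure of $\{K<0\}$. Let $\varepsilon>0$.

A vertical segment in $Y$ of length at most $1/10$ crosses a given saddle connection at points at least $1/2$ apart along it, as one sees by projecting to $\mathbb T$. By (3), the widths of the necks at crossings further than $T_0$ from both ends therefore sum to at most $CT_0^{1-b}$. Fix $T_0\ge2$ so that this is less than $\varepsilon$.

Since $\theta$ is irrational, we can choose $\delta<\min(\varepsilon,1/10)$, and then $T_1>T_0$, so that the following hold in $\mathbb T$ for all large $n$.

- A vertical segment of length $2\delta$ meets the union of the horizontal segments of length $2T_0$ centered at the branch points at most once.
- A horizontal ray from a branch point meets every vertical segment of length $\delta$ at some time in $[T_0,T_1]$.

Take $z$ in the interior of $Z_n$ such that the vertical segment of length $2\delta$ centered at $z$ in $Y$ avoids the cone points. Such points are dense in $Z_n$. One half of this segment crosses saddle connections only further than $T_0$ from their ends. It also crosses one of them within $T_1$ of an end.

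The preimage of this half in $S_n$ is a path from $z$ of length at most $2\varepsilon$. By (5), it passes through a point where $K\le-(1+T_1)^{-2}/C$. This bound does not depend on $n$. In the limit, every point of $Z$ is within $2\varepsilon$ of $\{K<0\}$, and Theorem 1.3 follows. ∎

## 5. Surfaces covered by simple closed geodesics

We finally prove Theorem 1.4. Choose $g$ distinct pairs of antipodal points $\pm p_1,\dots,\pm p_g$ on the unit sphere. Let $r>0$ be small and $\Lambda$ large, chosen in this order.

For each $i$, replace the two disks of radius $r$ about $\pm p_i$ by a rotationally symmetric handle. If this is done for one index only, the result is a torus of revolution $\mathbb T_i$ with metric $ds^2+f(s)^2d\phi^2$, where $f(s)=\sin s$ on $[r,\pi-r]$. We take $f=r/2$ on an interval of length $\Lambda$. On the two transition intervals, which do not depend on $\Lambda$, we take $r/2\le f\le r$. Attaching all $g$ handles gives $S$. There are three kinds of points $q\in S$.

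*Case 1: $q$ lies in a cylinder $f=r/2$.* The parallel through $q$ is a simple closed geodesic.

*Case 2: $q$ lies on the sphere, at distance at least $2gr$ from all $\pm p_i$.* The great circles through $q$ which meet the disks about $\pm p_i$ fill an angle of at most
$$2\arcsin\frac{\sin r}{\sin 2gr}\le\frac{\pi^2}{4g}.$$
The sum over $i$ is less than $\pi$, so some great circle through $q$ avoids all the disks.

*Case 3: $q$ lies in a transition zone of the $i$-th handle, or on the sphere within $2gr$ of $\pm p_i$.* For $a\in[0,r/4]$, consider the geodesic of $\mathbb T_i$ through $q$ with Clairaut constant $a$. Along it $s$ is monotone, and
$$\frac{d\phi}{ds}=\frac{a}{f\sqrt{f^2-a^2}},\qquad \frac{\partial}{\partial a}\frac{d\phi}{ds}\ge\frac1{f^2}.$$
The geodesic is simple and closed whenever the change of $\phi$ over one circuit lies in $2\pi\mathbb Z$. This happens for some $a$ in every subinterval of length $2\pi/\Lambda$.

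Let $\psi(a)$ be the longitude at which the geodesic crosses the equator $s=\pi/2$, reached from $q$ without traversing the cylinder. The function $\psi$ is monotone, and it is Lipschitz with a constant independent of $q$ and $\Lambda$. Its range has length at least
$$\frac r4\int_{2gr}^{\pi/2}\frac{ds}{\sin^2s}=\frac r4\cot(2gr)\ge\frac1{16g}.$$

The spherical part of the geodesic stays within $r$ of the great circle formed by the meridian of longitude $\psi(a)$. It thus avoids the other disks unless $\psi(a)$ lies in one of at most $2g$ intervals of length $O(r)$. For small $r$, the range of $\psi$ contains an interval of length $1/(100g^2)$ free of these longitudes. For large $\Lambda$, one of the simple closed geodesics has $\psi(a)$ in this interval. It is then a simple closed geodesic of $S$ through $q$. ∎

## Appendix A: A compactness lemma

**Lemma A.1.** *Let $S_n$ be smooth closed surfaces of genus $g$ with $K\le0$, bounded area, and systole bounded below. Suppose they satisfy (4) with a uniform constant. Then, after pulling back by diffeomorphisms, a subsequence of the metrics converges in $C^3$ to a $C^{3,\alpha}$ metric.*

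*Proof.* The injectivity radius is half the systole. The surfaces therefore have harmonic charts of uniform size in which the metric coefficients $a_{ij}$ are uniformly elliptic and bounded in $C^{1,\alpha}$ [1].

In such a chart let $V=(\partial_1K,\partial_2K)$. Both $V$ and the Christoffel symbols are bounded, so (4) gives $|V|^{1/\alpha-1}|DV|\le C$. Thus $|V|^{1/\alpha-1}V$ is uniformly Lipschitz. Composing with the $\alpha$-Hölder map $v\mapsto|v|^{\alpha-1}v$ recovers $V$, so $K$ is bounded in $C^{1,\alpha}$.

In harmonic coordinates we have
$$a^{kl}\partial_k\partial_l a_{ij}+Q_{ij}(a,\partial a)=-2Ka_{ij},$$
where $Q$ is quadratic in $\partial a$. The interior Schauder estimates [8], applied twice, bound the $a_{ij}$ in $C^{3,\alpha}$ on smaller charts of uniform size.

The area bound controls the number of charts needed. Closed Riemannian manifolds covered by boundedly many charts with uniform $C^{3,\alpha}$ bounds subconverge in $C^{3,\beta}$, for every $\beta<\alpha$, to a $C^{3,\alpha}$ metric [10, Chapter 11]. This proves the lemma. ∎
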